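\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{conj}[teo]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}_{g,1}}
\newcommand{\Mt}{\widetilde{\mathcal{M}}_{g,1}}
\newcommand{\T}{\mathcal{T}_{g,1}}
\newcommand{\D}{D_{g,1}}
\newcommand{\Gt}{\widetilde{\Gamma}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\bi}{{\bar{\imath}}}
\newcommand{\bj}{{\bar{\jmath}}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the obstruction to Perron's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

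The description of a closed oriented $3$-manifold as two handlebodies glued along their boundaries goes back to P. Heegaard. It turns an invariant of $3$-manifolds into a function on the mapping class group $\M$, and an invariant of integral homology spheres into a function on the Torelli group $\T$. S. Morita studied the Casson invariant $\lambda$ in this way. He found that the failure of $\lambda$ to be a homomorphism is measured by a bilinear form $-2J$, evaluated on the Johnson homomorphism.

In 2008, B. Perron \cite{per} proposed an extension of $\lambda$ modulo a prime $p>3$ to the (mod $p$) Torelli group $\M[p]$. Each element of this group is a product $fm$, where $f\in\T$ and $m$ lies in the group $\D[p]$ generated by $p$-th powers of Dehn twists. He conjectured that $fm\mapsto\lambda(f)\bmod p$ is a well-defined invariant.

R. Riba \cite[Theorem 4]{riba} disproved this, and identified the obstruction as the reduction modulo $p$ of the first characteristic class of surface bundles $e_1$. The disproof also appears in his paper with W. Pitsch \cite{PR}. We give a short proof of Riba's theorem, which also covers genus $3$ and composite moduli. In the statement, $\tau$ is the Johnson homomorphism modulo $d$.

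\begin{theorem}\label{main}
Let $g\geq 3$ and let $d>1$ be an integer coprime to $6$.
\begin{enumerate}[(a)]
\item In $H^2(\M[d];\Z/d)$ we have $24\,[\tau^*(-2J)]=-e_1$.
\item The class $e_1\in H^2(\M[d];\Z/d)$ has order $d$. In particular it is not zero.
\item The Casson invariant modulo $d$ maps $\T\cap\D[d]$ onto $\Z/d$. In particular Perron's conjecture is false.
\end{enumerate}
\end{theorem}

The plan of deducing (c) from (a) and (b) is Riba's, and so is the relation between $J$ and Morita's intersection cocycle through which (a) is reached. What changes is the proof of the two substantial steps.

In \cite{riba}, part (a) requires the classification of the invariant linear forms on $S^2(\bigwedge^2H_p)$ and $\bigwedge^2(\bigwedge^3H_p)$, where $H_p$ is the homology of the surface modulo $p$. It also requires Morita's commutator formula for the second Johnson homomorphism, and a separate analysis of $p$-th powers. Here we write down a trivializing cochain, which is a weighted sum of coefficients of the Magnus expansion. The idea of reading such coboundaries off a Magnus expansion is due to N. Kawazumi \cite{kaw}.

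Part (b) is deduced in \cite{riba} from the injectivity of a restriction map, for $g\geq4$. This uses the second homology of $\M$, $Sp_{2g}(\Z)$ and $Sp_{2g}(\Z/p)$, and the abelianizations of $\T$ and $\M[p]$. It also uses A. Putman's theorem that $H_1(Sp_{2g}(\Z/p);\mathfrak{sp}_{2g}(\Z/p))=0$ \cite[Theorem G]{put}. We use none of these results. Since $-1$ is a sum of two squares modulo $d^2$, a certain rotation is conjugate to its inverse modulo $d^2$, and (b) follows by lifting this conjugation to the universal cover of $Sp_{2g}(\R)$. The relation so obtained is a weak form of a theorem of P. Deligne \cite{del}, but we prove it directly. For closed surfaces of genus at least $5$, the analogue of (b) follows from \cite[Theorem C]{put}.

\subsection*{Structure of the paper}

\textbf{Section \ref{sec:prel}} fixes the notation and states the classical results that we quote, all of which are also used in \cite{riba}. \textbf{Section \ref{sec:conj}} states Perron's conjecture. \textbf{Section \ref{sec:lem}} proves two lemmas, one on the Magnus expansion and one on the symplectic group. \textbf{Section \ref{sec:obs}} deduces Theorem \ref{main}.

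\section{Preliminaries}\label{sec:prel}

Throughout, $g\geq3$ and $d>1$ is coprime to $6$. General references are \cite{brown} for the cohomology of groups and \cite{farb} for mapping class groups.

\subsection{Cocycles and central extensions}

The coboundary of a function $F$ from a group to $\Z$ or $\Z/d$ is
\[
\delta F(\phi,\psi)=F(\phi)+F(\psi)-F(\phi\psi).
\]
Let $E$ be a central extension of a group $K$ by an infinite cyclic group $\langle z\rangle$, with class $c\in H^2(K;\Z)$, and let $n\in\Z$. By the five-term exact sequence, $nc$ vanishes in $H^2(K;\Z/d)$ if and only if some homomorphism $E\to\Z/d$ sends $z$ to $n$.

\subsection{The mapping class group}

Let $\Sigma_{g,1}$ be a compact oriented surface of genus $g$ with one boundary component, standardly embedded in $\mathbf{S}^3$. Let $\pi$ be its fundamental group, based on the boundary, and put $H=H_1(\Sigma_{g,1};\Z)$ and $H_d=H/dH$. The mapping class group $\M$ acts on $\pi$, and its action on $H$ gives a surjection onto $Sp_{2g}(\Z)$. The kernels of the actions on $H$ and $H_d$ are $\T$ and $\M[d]$. The $d$-th powers of Dehn twists generate a normal subgroup $\D[d]$ of $\M$.

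\begin{teo}[J. Mennicke \cite{men}]\label{teo:men}
The kernel of $Sp_{2g}(\Z)\to Sp_{2g}(\Z/d)$ is generated by the $d$-th powers of the transvections along primitive vectors. Equivalently, $\M[d]=\T\cdot\D[d]$.
\end{teo}

Let $a_1,\dots,a_g,b_1,\dots,b_g$ be the standard basis of $H$, in which the $a_i$ bound in the outer handlebody and the $b_i$ in the inner one. As in \cite{riba}, the intersection form satisfies $\omega(b_i,a_i)=1$. Put $h_i=b_i$ and $h_{-i}=a_i$ for $i>0$. From now on coordinates refer to the basis $(h_i)$, and indices run over $\{\pm1,\dots,\pm g\}$. We write $\bi=-i$ and denote by $\eps_i$ the sign of $i$. Thus
\[
\omega(x,y)=\sum_m\eps_m\,x_m\,y_{\bar m}.
\]
We identify $\bigwedge^3H$ with the alternating tensors $u=(u_{ijk})\in H^{\otimes3}$, by sending $x\wedge y\wedge w$ to the signed sum of the six permutations of $x\otimes y\otimes w$. The contraction $C:\bigwedge^3H\to H$ and the bilinear forms $Q$ and $J$ are
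\[
(Cu)_m=\sum_j\eps_j\,u_{mj\bj},\qquad
Q(u,v)=\omega(Cu,Cv),\qquad
J(u,v)=\sum_{0<i<j<k}u_{ijk}\,v_{\bi\bj\bar k}.
\]
The same formulas are used modulo $d$. In \cite{riba}, $Q$ and $J$ are called $Q_g$ and $J_g^t$.

\subsection{The Torelli group and the Casson invariant}

Embed $[\pi,\pi]/[\pi,[\pi,\pi]]$ in $H^{\otimes2}$ by $[x,y]\mapsto x\otimes y-y\otimes x$. For $f\in\T$, the rule $x\mapsto f(x)x^{-1}$ induces a linear map $\tau_1(f):H\to H^{\otimes2}$. We view $\tau_1(f)$ as an element of $H^{\otimes3}$, letting $x\otimes y\otimes w$ act as $\omega(x,\cdot\,)\,y\otimes w$. This is the Johnson homomorphism.

A \emph{bounding pair map of genus one} is a product of Dehn twists $T_\beta T_{\beta'}^{-1}$, where $\beta$ and $\beta'$ are disjoint nonseparating curves that together bound a subsurface of genus one.

\begin{teo}[D. Johnson \cite{jo79,jo80}]\label{teo:john}
The group $\T$ is generated by the bounding pair maps of genus one, and $\tau_1$ takes values in $\bigwedge^3H$.
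\end{teo}

For $f\in\T$, let $\lambda(f)$ be the Casson invariant of the homology sphere obtained by regluing the two handlebodies along $f$.

\begin{teo}[S. Morita \cite{mor91}; see also \cite{pitsch}]\label{teo:casson}
On $\T$ we have $\delta\lambda=\tau_1^*(-2J)$.
\end{teo}

\subsection{The first characteristic class}

The kernel of the universal cover of $Sp_{2g}(\R)$ is $\pi_1(U(g))\cong\Z$. Let $z$ be a generator. Denote by $\Gt$ and $\Gt[d]$ the preimages in this cover of $Sp_{2g}(\Z)$ and of its level $d$ subgroup. The fibre product
\[
\Mt=\M\times_{Sp_{2g}(\Z)}\Gt
\]
is a central extension of $\M$ by $\langle z\rangle$. For a suitable choice of $z$, its class $c_1\in H^2(\M;\Z)$ is the first Chern class of the Hodge bundle.

\begin{teo}\label{teo:e1}
The class $e_1\in H^2(\M;\Z)$ has the following descriptions.
\begin{enumerate}[i)]
\item {\rm(M. Atiyah \cite{at}, S. Morita \cite{mor87}.)} $e_1=12c_1$.
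\item {\rm(S. Morita \cite{mor89,mor93}; reviewed in \cite[Section 7]{MM}.)} There is a map $k:\M\to H$ with
\[
k(\phi\psi)=\psi^{-1}k(\phi)+k(\psi)\qquad\text{and}\qquad k|_{\T}=C\circ\tau_1,
\]
such that the $2$-cocycle $\varsigma(\phi,\psi)=\omega(k(\phi),k(\psi^{-1}))$ represents $e_1$.
\end{enumerate}
\end{teo}

We keep the names $e_1$ and $c_1$ for the images of these classes in $H^2(\M[d];\Z/d)$. The signs above follow the conventions of \cite{riba}. Other conventions can only change the sign in Theorem \ref{main}(a).

\section{Perron's conjecture}\label{sec:conj}

The conjecture has two forms (see \cite{per} and \cite[Section 6.1]{riba}). They are usually stated for $d=p>3$ prime.

\begin{conj}\label{conj1}
The Casson invariant is divisible by $d$ on $\T\cap\D[d]$.
\end{conj}

\begin{conj}\label{conj2}
The rule $\gamma_d(fm)=\lambda(f)\bmod d$, for $f\in\T$ and $m\in\D[d]$, defines a function on $\M[d]$, and its value depends only on the oriented $3$-manifold with gluing map $fm$.
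\end{conj}

We shall see that $\gamma_d$ is not even well defined as a function on $\M[d]$.

\section{Preliminary results}\label{sec:lem}

This section contains the two computations on which the proof rests. They are independent of each other.

\subsection{The Magnus expansion modulo $d$}

Choose free generators $x_i$ of $\pi$ with homology classes $h_i$. Let $I$ be the augmentation ideal of the group ring $(\Z/d)[\pi]$, and put $X_i=x_i-1$. The monomials of degree at most $3$ in the noncommuting elements $X_i$ form a basis of $(\Z/d)[\pi]/I^4$. The group $\M$ acts on this algebra, and it induces the usual actions on $I/I^2=H_d$ and $I^2/I^3=H_d^{\otimes2}$. Hence each $\phi\in\M[d]$ determines tensors $\tau(\phi)\in H_d^{\otimes3}$ and $t(\phi)\in H_d^{\otimes4}$ by
\begin{equation}\label{eq:magnus}
\phi(X_\bi)\equiv X_\bi+\eps_i\sum_{j,k}\tau_{ijk}(\phi)\,X_jX_k
+\eps_i\sum_{j,k,l}t_{ijkl}(\phi)\,X_jX_kX_l\pmod{I^4}.
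\end{equation}
The map $\tau$ is the Johnson homomorphism modulo $d$ of \cite{BFP,per,sato}, denoted $\tau_1^Z$ in \cite{riba}. The next lemma is essentially known; in particular, part i) is \cite[Lemma 2.1]{kaw} in coordinates. We include the proof.

\begin{lema}\label{lem:magnus}
\leavevmode
\begin{enumerate}[i)]
\item The map $\tau$ is a homomorphism. If $u=\tau(\phi)$ and $v=\tau(\psi)$, then
\begin{equation}\label{eq:dt}
\delta t_{ijkl}(\phi,\psi)=-\sum_m\eps_m\big(u_{mjk}\,v_{i\bar m l}+u_{mkl}\,v_{ij\bar m}\big).
\end{equation}
\item The map $\tau$ equals $\tau_1\bmod d$ on $\T$ and vanishes on $\D[d]$. All its values are alternating tensors.
\end{enumerate}
\end{lema}

\begin{proof}
i) Apply $\phi$ to the expansion \eqref{eq:magnus} of $\psi(X_\bi)$. The coefficient of $\eps_iX_jX_k$ in the result is $u_{ijk}+v_{ijk}$. The coefficient of $\eps_iX_jX_kX_l$ receives $t_{ijkl}(\phi)$ from the linear term and $t_{ijkl}(\psi)$ from the cubic term. The quadratic term contributes when its first or second letter, say $X_{\bar m}$, is replaced by the quadratic part of $\phi(X_{\bar m})$. These two contributions are $\sum_m\eps_mu_{mjk}v_{i\bar ml}$ and $\sum_m\eps_mu_{mkl}v_{ij\bar m}$.

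ii) For $x,y\in\pi$ we have $[x,y]\equiv1+(x-1)(y-1)-(y-1)(x-1)$ modulo $I^3$. So $f(x)\equiv x+\tau_1(f)(x)$ modulo $I^3$ for $f\in\T$, which is the first claim.

A Dehn twist $T$ satisfies $(T-1)^2=0$ on $H_d$. Therefore $(T-1)^3=0$ on $H_d^{\otimes2}$, and $(T-1)^5=0$ on $I/I^3$. Since $d$ is coprime to $6$, it divides $\binom dr$ for $1\leq r\leq4$. Hence on $I/I^3$
\[
T^d=\sum_{r=0}^4\binom dr(T-1)^r=1,
\]
that is, $\tau(T^d)=0$. The last claim now follows from Theorems \ref{teo:men} and \ref{teo:john}.
\end{proof}

\subsection{A relation in the universal cover of the symplectic group}

\begin{lema}\label{lem:rot}
The element $z^4$ is a product of $d$-th powers of elements of $\Gt[d]$.
\end{lema}

\begin{proof}
Let $N$ be the subgroup generated by these $d$-th powers. It is normal in $\Gt$. We show that the central element $z^2$ is conjugate to its inverse in $\Gt/N$.

The block matrices below act on the span of $a_1,a_2,b_1,b_2$ and fix the other basis vectors. For a real symmetric $2\times2$ matrix $S$ and $\theta\in\R$, put
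\[
E_+(S)=\begin{pmatrix}Id&S\\0&Id\end{pmatrix},\quad
E_-(S)=\begin{pmatrix}Id&0\\-S&Id\end{pmatrix},\quad
R(\theta)=\begin{pmatrix}\cos\theta\,Id&\sin\theta\,Id\\-\sin\theta\,Id&\cos\theta\,Id\end{pmatrix}.
\]
These are continuous homomorphisms from real vector spaces to $Sp_{2g}(\R)$. So they lift uniquely to continuous homomorphisms $\Et_+,\Et_-,\widetilde R$ into the universal cover. The familiar factorization of a rotation into three shears,
\[
R(\theta)=E_+\big(\tan\tfrac\theta2\,Id\big)\,E_-(\sin\theta\,Id)\,E_+\big(\tan\tfrac\theta2\,Id\big)
\qquad(0\leq\theta\leq\pi/2),
\]
holds for the lifts too, because both sides give continuous paths starting at the identity. As an element of $U(g)$, the rotation $R(\theta)$ has determinant $e^{\pm2i\theta}$, so $\widetilde R(2\pi)=z^{\pm2}$. Taking $\theta=\pi/2$, we get
\begin{equation}\label{eq:w}
w^4=z^{\pm2},\qquad\text{where}\quad w=\Et_+(Id)\,\Et_-(Id)\,\Et_+(Id).
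\end{equation}

Next, choose integers $x,y$ with $x^2+y^2\equiv-1\pmod{d^2}$. They exist modulo an odd prime $p$, because the sets $\{x^2\}$ and $\{-1-y^2\}$ both have $(p+1)/2$ elements. They then exist modulo $d^2$ by Hensel's lemma and the Chinese remainder theorem. Since $SL_2(\Z)\to SL_2(\Z/d^2)$ is onto, there is $G\in SL_2(\Z)$ with
\[
G\equiv\begin{pmatrix}x&y\\y&-x\end{pmatrix},\qquad\text{and so}\qquad GG^t\equiv-Id\pmod{d^2}.
\]
Let $s\in\Gt$ be a lift of $\left(\begin{smallmatrix}G&0\\0&(G^t)^{-1}\end{smallmatrix}\right)$. Conjugation by this matrix sends $E_+(S)$ to $E_+(GSG^t)$ and $E_-(S)$ to $E_-((G^t)^{-1}SG^{-1})$. By uniqueness of lifts,
\[
s\,\Et_\pm(Id)\,s^{-1}=\Et_\pm\big((GG^t)^{\pm1}\big)=\Et_\pm(-Id+d^2S_\pm)=\Et_\pm(Id)^{-1}\,\Et_\pm(dS_\pm)^d
\]
for some integral symmetric matrices $S_\pm$. The last factor lies in $N$. Thus, in $\Gt/N$, conjugation by $s$ inverts both $\Et_+(Id)$ and $\Et_-(Id)$. It therefore inverts the palindrome $w$, and by \eqref{eq:w} it inverts $z^2$. As $z$ is central, $z^4\in N$.
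\end{proof}

\section{The obstruction to Perron's conjecture}\label{sec:obs}

We proceed in three steps. The conjecture would make $\tau^*(-2J)$ a coboundary; the class of this cocycle is $-e_1/24$; and $e_1$ has order $d$.

\medskip
\noindent\textbf{1)} The first step is the observation of \cite[Section 6.3]{riba}.

\begin{prop}\label{prop:1}
The map $\lambda\bmod d$ is a homomorphism on $\T\cap\D[d]$. If its image has order $n$, then $n\,[\tau^*(-2J)]=0$.
\end{prop}

\begin{proof}
Let $f\in\T$ and $r\in\T\cap\D[d]$. Then $\tau(r)=0$ by Lemma \ref{lem:magnus}, so Theorem \ref{teo:casson} gives $\lambda(fr)\equiv\lambda(f)+\lambda(r)\pmod d$. This proves the first claim. It also shows that $\gamma(fm)=n\lambda(f)\bmod d$ is a well-defined function on $\M[d]=\T\cdot\D[d]$. Since $\D[d]$ is normal, $f_1m_1f_2m_2\in f_1f_2\D[d]$. Hence
\[
\delta\gamma(f_1m_1,f_2m_2)=n\,\delta\lambda(f_1,f_2)=-2n\,J\big(\tau(f_1m_1),\tau(f_2m_2)\big).\qedhere
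\]
\end{proof}

\noindent\textbf{2)} We identify the class by means of an explicit cochain.

\begin{prop}\label{prop:2}
In $H^2(\M[d];\Z/d)$ we have $48\,[\tau^*J]=-[\tau^*Q]=e_1$.
\end{prop}

\begin{proof}
Define two functions $\M[d]\to\Z/d$ by
\[
F(\phi)=\sum_{i,j}(3+\eps_i\eps_j)\,t_{\bi ij\bj}(\phi),\qquad
P(\phi)=J(\tau(\phi),\tau(\phi)).
\]
Let $u=\tau(\phi)$ and $v=\tau(\psi)$. As $v$ is alternating, $v_{\bi\bar m\bj}=-v_{\bar m\bi\bj}$ and $v_{\bi i\bar m}=-v_{\bar mi\bi}$. So \eqref{eq:dt} gives
\[
\delta F(\phi,\psi)=\sum_{m,i,j}\eps_m(3+\eps_i\eps_j)\,u_{mij}\,v_{\bar m\bi\bj}
+\sum_{m,i,j}\eps_m(3+\eps_i\eps_j)\,u_{mj\bj}\,v_{\bar mi\bi}.
\]

In the first sum, the product $u_{mij}v_{\bar m\bi\bj}$ is symmetric in $m,i,j$, and it vanishes when two of them coincide. We may therefore replace its coefficient by
\[
\eps_m+\eps_i+\eps_j+\eps_m\eps_i\eps_j.
\]
This is $4$ if the three indices are positive, $-4$ if they are negative, and $0$ otherwise. Each set of three indices occurs six times, so the first sum is $24\,(J(u,v)-J(v,u))$.

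In the second sum, the part with the factor $3$ vanishes because $\sum_ju_{mj\bj}=0$. What remains is $\sum_m\eps_m(Cu)_m(Cv)_{\bar m}=Q(u,v)$.

Finally $\delta P(\phi,\psi)=-J(u,v)-J(v,u)$. Altogether,
\[
\delta(F-24P)=\tau^*(48J+Q),
\]
which proves the first equality.

For the second, consider the map $k$ of Theorem \ref{teo:e1}. Modulo $d$ it is a homomorphism on $\M[d]$. For a Dehn twist $T$ we have $T^{-r}=1-r(T-1)$ on $H$, so
\[
k(T^d)=\sum_{r=0}^{d-1}T^{-r}k(T)=d\,k(T)-\binom d2(T-1)\,k(T)\equiv0\pmod d.
\]
Thus $k\bmod d$ and $C\circ\tau$ agree on $\D[d]$ and on $\T$, and hence on $\M[d]$. It follows that $\varsigma(\phi,\psi)\equiv\omega(Cu,-Cv)=-Q(u,v)$, and $\varsigma$ represents $e_1$.
\end{proof}

\noindent\textbf{3)} It remains to carry Lemma \ref{lem:rot} over to the mapping class group. We use the standard device of averaging over $-Id$.

\begin{prop}\label{prop:3}
The class $e_1\in H^2(\M[d];\Z/d)$ has order $d$.
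\end{prop}

\begin{proof}
Let $\Mt[d]$ be the preimage of $\M[d]$ in $\Mt$. It surjects onto $\Gt[d]$ with kernel $\T\times\{1\}$, which we identify with $\T$.

Suppose that $ne_1=0$. Since $12$ is invertible modulo $d$, also $nc_1=0$. So there is a homomorphism $\chi:\Mt[d]\to\Z/d$ with $\chi(z)=n$. Choose $\iota\in\Mt$ acting on $H$ as $-Id$, and put
\[
\chi'(x)=\chi(x)+\chi(\iota x\iota^{-1}).
\]
This is a homomorphism on $\Mt[d]$ with $\chi'(z)=2n$.

We claim that $\chi'$ vanishes on $\T$. By Theorem \ref{teo:john} it is enough to check this on a bounding pair map $f=T_\beta T_{\beta'}^{-1}$ of genus one. By the change of coordinates principle, $\Sigma_{g,1}$ is a double cover of a disc branched at $2g+1$ points, in such a way that $\beta\cup\beta'$ is the preimage of a circle surrounding four of them. The deck involution exchanges $\beta$ and $\beta'$, and acts on $H$ as $-Id$. After a half twist in a collar of the boundary, it defines $\sigma\in\M$ with $\sigma f\sigma^{-1}=f^{-1}$. The image of $\iota$ in $\M$ lies in $\T\,\sigma$. Hence $\iota f\iota^{-1}$ is conjugate to $f^{-1}$ inside $\T$, and $\chi'(f)=\chi(f)-\chi(f)=0$.

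Therefore $\chi'$ descends to a homomorphism $\Gt[d]\to\Z/d$, which necessarily kills all $d$-th powers. Lemma \ref{lem:rot} gives $8n=\chi'(z^4)=0$ in $\Z/d$, so $d$ divides $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (a) and (b) are Propositions \ref{prop:2} and \ref{prop:3}. Together they show that $[\tau^*(-2J)]$ has order $d$. By Proposition \ref{prop:1}, the image of $\T\cap\D[d]$ under $\lambda\bmod d$ is then all of $\Z/d$.

In particular there is $r\in\T\cap\D[d]$ with $\lambda(r)\equiv1\pmod d$, against Conjecture \ref{conj1}. The factorizations $r=r\cdot1$ and $r=1\cdot r$ give $\gamma_d(r)$ the two values $1$ and $0$, against Conjecture \ref{conj2}.
\end{proof}

\end{document}
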